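\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Hamtilde}{\widetilde{\mathrm{Ham}}}
\newcommand{\Hamhat}{\widehat{\mathrm{Ham}}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\Se}{\mathcal S}
\newcommand{\wt}{\widetilde}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{Essential loops in the spectral completion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Humili\`ere, Jannaud and Leclercq proved that, on a rational symplectic manifold, a non-trivial Hamiltonian circle action with semifree extrema stays non-contractible in the completion of the Hamiltonian group for the spectral norm. We give a short proof, in which their construction of a covering of the completion is replaced by the subdivision of a square. The proof needs no rationality assumption and only one semifree extremum. It also shows, with one paragraph of computation for each family, that the whole fundamental group of the Hamiltonian group survives in the completion for every $S^2\times S^2$ and every one-point blow-up of $\CP^2$.
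\end{abstract}

\section{Introduction}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n$. The spectral norm $\gamma$ of Viterbo, Schwarz and Oh \cite{Vit92,Sch00,Oh05} makes the Hamiltonian group $\Ham(M,\omega)$ a metric space. Its completion $\Hamhat(M,\omega)$ goes back to Humili\`ere \cite{Hum08} and was studied further by Viterbo \cite{Vit22}. Humili\`ere, Jannaud and Leclercq \cite{HJL} were the first to exhibit non-contractible loops in this space, as images of Hamiltonian loops under the inclusion
\[ j:\Ham(M,\omega)\longrightarrow\Hamhat(M,\omega). \]
The purpose of this note is to prove their theorems more simply.

\subsection{Main results}

A fixed component of a circle action is called \emph{semifree} if the non-fixed points near it have trivial stabilizer.

\begin{theo}\label{theo:circle}
Let $\Lambda$ be a non-trivial Hamiltonian circle action on $(M,\omega)$. If the minimal or the maximal fixed component of its moment map is semifree, then $j_*[\Lambda]\neq1$ in $\pi_1\big(\Hamhat(M,\omega)\big)$.
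\end{theo}

The main theorem of \cite{HJL} is the case where both components are semifree and $M$ is \emph{rational}, that is, $\langle\omega,\pi_2(M)\rangle=\Omega\Z$ for some $\Omega>0$. That $\Lambda$ is essential in $\Ham(M,\omega)$ itself is due to McDuff and Tolman \cite{MT06}.

The same argument gives the other essential loops of \cite{HJL}. Let $h_n$ be the class of the loop on $\CP^n$ which rotates one homogeneous coordinate.

\begin{corol}\label{corol:CPn}
The class $j_*(h_n)$ has order $n+1$.
\end{corol}

\begin{theo}\label{theo:Hirz}
The map $j_*$ is injective for $S^2\times S^2$ with any product symplectic form, and for the one-point blow-up of $\CP^2$ of any size.
\end{theo}

In \cite{HJL}, Theorem \ref{theo:Hirz} is proved for the monotone product and the rational blow-ups. The non-monotone products are left open there (see Remark \ref{rem:F1}).

\begin{remark}
As observed in \cite{HJL}, $j$ factors through the Hofer completion, and through the $C^0$-closure when $\gamma$ is $C^0$-continuous. The loops above are then essential in those groups too.
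\end{remark}

\subsection{The method}

The Seidel element $\Se(h)$ of a class $h\in\pi_1\big(\Ham(M,\omega)\big)$ is a series in decreasing real powers of a variable $t$, with coefficients in $H_*(M;\Q)$. Its \emph{leading coefficient} is that of the highest power. We write $\wt\gamma$ for the spectral pseudo-norm on the universal cover of $\Ham(M,\omega)$. All three results follow from one criterion.

\begin{prop}\label{prop:main}
If $j_*(h)=1$, then the leading coefficient of $\Se(h)$ has a non-zero component along the fundamental class $[M]$. Moreover, $\wt\gamma(h)=0$.
\end{prop}

The proof has two steps. A null-homotopy in the completion, cut into small cells, expresses $h$ as a product of loops in $\Ham(M,\omega)$ of small spectral pseudo-norm, one for each cell. In the Seidel element of such a loop the coefficient of $[M]$ is almost dominant, in a sense which is preserved by products of any length.

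The idea of detecting loops through $\wt\gamma$ and Seidel elements comes from \cite{HJL}. There, the universal cover is divided by the loops on which $\wt\gamma$ vanishes, and the quotient is completed. Three lemmas, relying on rationality, show that the result covers $\Hamhat(M,\omega)$ and identify the fiber; one then compares two monodromy actions. None of these constructions is needed here. About the completion we use only that it is a metric space in which $\Ham(M,\omega)$ is dense. Our criterion also involves a single Seidel element, rather than an element and its inverse. This removes the second semifreeness assumption and the four inductive lemmas of \cite[\S4.3]{HJL}.

As in \cite{HJL}, the geometric input for Theorem \ref{theo:circle} is the leading term of the Seidel element of a circle action, found by Seidel \cite{Sei97} and McDuff--Tolman \cite{MT06}. We recall their short argument in Section \ref{sec:circle}. No result of \cite{HJL} is used.

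\begin{remark}
Subdividing a homotopy is a classical device; for its systematic use in topological groups and metric spaces, see \cite{BP01,PW13}. Estimating valuations by the least area of a holomorphic sphere is an idea of Seidel, see \cite[\S4.2]{McD02}. The role of the coefficient of $[M]$ was noticed by McDuff \cite[\S2]{McD10}, in her criterion for spectral invariants to descend to $\Ham(M,\omega)$. Lemma \ref{lem:algebra} can be seen as a version of that observation which allows an error.
\end{remark}

\section{Preliminaries}

We list the standard facts that we use. They are classical for strongly semi-positive manifolds, the setting adopted in \cite{HJL}; see \cite[Chapters 11 and 12]{MS12}. For arbitrary closed manifolds they rest on virtual techniques; see \cite{McD00}, \cite{MT06} and \cite[\S2]{McD10}. The field $\Q$ may be replaced by any field of characteristic zero.

\subsection{Quantum homology}

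Let $\QH$ be the space of series $a=\sum_{\kappa\in\R}x_\kappa t^\kappa$ with $x_\kappa\in H_{\mathrm{even}}(M;\Q)$, having finitely many non-zero terms above any given exponent. This is the degree $2n$ part of quantum homology, with the grading variable suppressed. The \emph{valuation} is $\nu(a)=\max\{\kappa: x_\kappa\neq0\}$, with $\nu(0)=-\infty$. We decompose
\[ a=a_0+a_1+\dots+a_n, \]
where $a_k$ has coefficients in $H_{2n-2k}(M;\Q)$. Then $\nu(a)=\max_k\nu(a_k)$. The leading coefficient of $a\neq0$ has a non-zero component along $[M]$ exactly when $\nu(a)=\nu(a_0)$.

The intersection product $\cap$ and the quantum product $*$ both have unit $1=[M]$. The first satisfies $\nu(a\cap b)\leq\nu(a)+\nu(b)$ and $\nu(a_0\cap b_0)=\nu(a_0)+\nu(b_0)$. Their difference is a sum of contributions of non-constant holomorphic spheres, weighted by $t^{-\mathrm{area}}$. By Gromov compactness there is thus $\hbar>0$ such that
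\begin{equation}\label{eq:hbar}
\nu(a*b-a\cap b)\leq\nu(a)+\nu(b)-\hbar\qquad\text{for all }a,b\in\QH.
\end{equation}

\subsection{The Seidel morphism}

A class $h\in\pi_1\big(\Ham(M,\omega)\big)$ defines, by clutching, a fibration $P\to S^2$ with fiber $M$. Let $\tau$ be a closed $2$-form on $P$ which restricts to $\omega$ on the fibers. Then
\begin{equation}\label{eq:Seidel}
\Se(h)=t^{c}\sum_\sigma x_\sigma\,t^{-\tau(\sigma)}.
\end{equation}
Here $\sigma$ runs over the homology classes of sections, $x_\sigma$ is the Gromov--Witten class swept out in one fiber by the holomorphic sections in class $\sigma$, and $c\in\R$ is a normalizing constant depending on $\tau$. The map $\Se$ is a homomorphism to the group of units of $(\QH,*)$ \cite{Sei97,McD00}.

\subsection{The spectral norm}

The group $\pi_1\big(\Ham(M,\omega)\big)$ is the kernel of the universal covering map $\Hamtilde(M,\omega)\to\Ham(M,\omega)$, and it is central. The pseudo-norm $\wt\gamma$ is defined by $\wt\gamma(x)=c([M],x)+c([M],x^{-1})$, where $c([M],\cdot)$ is the spectral invariant of the unit. It satisfies
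\[ \wt\gamma(x^{-1})=\wt\gamma(x)\geq0,\qquad \wt\gamma(xy)\leq\wt\gamma(x)+\wt\gamma(y), \]
and $\wt\gamma(x)$ is at most the Hofer length of any path representing $x$. On loops one has $c([M],h)=\nu(\Se(h))$ \cite[\S2.2]{McD10}, so that
\begin{equation}\label{eq:gamma}
\wt\gamma(h)=\nu\big(\Se(h)\big)+\nu\big(\Se(h)^{-1}\big).
\end{equation}
The norm $\gamma(\phi)$ is the infimum of $\wt\gamma$ over the lifts of $\phi$, and $\Hamhat(M,\omega)$ is the completion for the distance $\gamma(\phi^{-1}\psi)$.

\section{Proof of Proposition \ref{prop:main}}

\begin{lemma}\label{lem:square}
If $j_*(h)=1$ and $\eps>0$, then $h$ is a product of elements of $\pi_1\big(\Ham(M,\omega)\big)$ on each of which $\wt\gamma<4\eps$.
\end{lemma}

\begin{proof}
Represent $h$ by a smooth loop $(\phi^s)_{s\in[0,1]}$, with lift $(\wt\phi^s)$ running from $1$ to $h$. Let $f:[0,1]^2\to\Hamhat(M,\omega)$ be continuous, with $f(s,0)=\phi^s$ and $f=\id$ on the other three sides. Cut the square into $N^2$ equal cells. For $N$ large, the values of $f$ at adjacent vertices are less than $\eps$ apart, and each of the $N$ arcs of the loop has Hofer length less than $\eps$. By density, we can assign to each vertex $v$ an element $\psi_v\in\Ham(M,\omega)$, equal to $f(v)$ on the boundary, so that $\gamma(\psi_v^{-1}\psi_w)<\eps$ for adjacent $v,w$.

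Orient the edges rightwards and upwards. Label each edge $v\to w$ by a lift of $\psi_v^{-1}\psi_w$ on which $\wt\gamma<\eps$. On the bottom side take the lifts $(\wt\phi^{(i-1)/N})^{-1}\wt\phi^{i/N}$, and on the other three sides take $1$.

Consider oriented edge paths from $(0,0)$ to $(1,1)$. The product of the labels is $1$ along the left and top sides, and $h$ along the bottom and right sides. We pass from the first path to the second by crossing one cell at a time. Each crossing replaces two consecutive labels $x,y$ by two labels $x',y'$, where $xy$ and $x'y'$ lift the same diffeomorphism. Hence $g=x'y'(xy)^{-1}$ lies in $\pi_1\big(\Ham(M,\omega)\big)$, and $\wt\gamma(g)<4\eps$. Since $g$ is central, the crossing multiplies the whole product by $g$. So $h$ is the product of these $N^2$ elements.
\end{proof}

\begin{remark}
In the rational case this lemma already replaces all of \cite[Section 3]{HJL}. Indeed, the exponents of $\Se(g)$ then lie in one coset of $\Omega\Z$ and those of $\Se(g^{-1})$ in the opposite one, so $\wt\gamma(g)\in\Omega\Z$ for every loop $g$. With $4\eps=\Omega$, all the factors have $\wt\gamma=0$, and therefore $\wt\gamma(h)=0$. The next lemma makes rationality unnecessary.
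\end{remark}

For $0<\delta<\hbar/(2n)$, set
\[ U_\delta=\big\{a\in\QH\setminus\{0\}\ :\ \nu(a_k)\leq\nu(a_0)+k\delta\ \text{ for all }k\big\}. \]

\begin{lemma}\label{lem:algebra}
The set $U_\delta$ contains $\Se(g)$ whenever $\wt\gamma(g)\leq\delta$, and it is closed under the quantum product.
\end{lemma}

\begin{proof}
Let $a=\Se(g)$ and $b=a^{-1}$, so that $\nu(a)+\nu(b)\leq\delta$ by \eqref{eq:gamma}. The $[M]$-component of \eqref{eq:hbar} gives $\nu(1-a_0\cap b_0)\leq\delta-\hbar<0$, whence $\nu(a_0)+\nu(b_0)=0$. Thus
\[ \nu(a)\leq\delta-\nu(b)\leq\delta-\nu(b_0)=\nu(a_0)+\delta, \]
and $a\in U_\delta$.

Now take any $a,b\in U_\delta$, and put $m=\nu(a_0)+\nu(b_0)$ and $r=a*b-a\cap b$. By \eqref{eq:hbar}, $\nu(r)\leq m+2n\delta-\hbar<m$. It follows that
\[ (a*b)_k=\sum_{i=0}^k a_i\cap b_{k-i}+r_k \]
has valuation at most $m+k\delta$, and exactly $m$ when $k=0$. So $a*b\in U_\delta$.
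\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By the two lemmas, $a=\Se(h)$ lies in $U_\delta$ for every small $\delta>0$. Hence $\nu(a)=\nu(a_0)$, which is the first assertion. The same applies to $b=\Se(h^{-1})$. The case $k=0$ above then gives $\wt\gamma(h)=\nu(a_0)+\nu(b_0)=\nu\big((a*b)_0\big)=0$.
\end{proof}

\section{Computations}

\subsection{Proof of Theorem \ref{theo:circle}}\label{sec:circle}

Let $F$ be a semifree extremal component of $\Lambda$. It is a closed symplectic submanifold of positive codimension. So $[F]$ is non-zero in $H_*(M;\Q)$ and has no component along $[M]$. The theorem is therefore an immediate consequence of Proposition \ref{prop:main} and of the following fact, which is contained in \cite[Theorem 1.10(i)]{MT06}.

\begin{lemma}[Seidel, McDuff--Tolman]\label{lem:leading}
One of the two elements $\Se([\Lambda]^{\pm1})$ has leading coefficient $[F]$.
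\end{lemma}

\begin{proof}
Reversing the action if necessary, we may assume that its generator $X$ satisfies $\iota_X\omega=-dK$, with $K\geq0$ and $F=K^{-1}(0)$. Fix an invariant $\omega$-compatible almost complex structure $J$. As $F$ is a semifree minimum, all weights normal to $F$ equal $1$.

The fibration associated with one of $\Lambda^{\pm1}$ is $P=(S^3\times M)/S^1\to\CP^1$, where $\lambda\cdot(z,x)=(\lambda^{-1}z,\lambda x)$. Let $\alpha$ be the standard connection form on $S^3$, with integral $1$ on the Hopf circles; $d\alpha$ is the pull-back of a positive area form $\rho$ on $\CP^1$. The closed form $\omega+d(K\alpha)$ is invariant and vanishes on the generator of the action, so it descends to a form $\tau$ on $P$. In the splitting $TP\simeq\ker\alpha\oplus TM$ we have
\[ \tau=K\rho\oplus\omega. \]
Equip $P$ with the almost complex structure $i\oplus J$.

A stable holomorphic curve in a section class consists of a section and of spheres in the fibers. By the formula for $\tau$, its $\tau$-area is non-negative. The area vanishes only when there are no non-constant spheres and the section is horizontal and contained in $\{K=0\}$. So the curves of area zero are exactly the sections $\CP^1\times\{x\}$ with $x\in F$.

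Along such a section, the linearized Cauchy--Riemann operator is the Dolbeault operator of $S^3\times_{S^1}T_xM$. The weights being $0$ or $1$, this bundle is a sum of copies of $\mathcal O$ and $\mathcal O(-1)$, so the operator is onto. These sections thus form a compact regular moduli space, which sweeps out $F$ in a fiber. By \eqref{eq:Seidel}, the Seidel element is $[F]\,t^c$ plus lower powers of $t$.
\end{proof}

\subsection{Proof of Corollary \ref{corol:CPn}}

We have $h_n^{n+1}=1$, since $\pi_1(PU(n+1))=\Z/(n+1)\Z$. The fixed hyperplane $F$ is a semifree extremum, so $\Se(h)$ has leading coefficient $[F]$ for $h=h_n$ or $h=h_n^{-1}$. By \eqref{eq:hbar}, for $1\leq k\leq n$ the leading coefficient of $\Se(h^k)$ is the $k$-fold intersection $[\CP^{n-k}]$. Proposition \ref{prop:main} gives $j_*(h^k)\neq1$. \qed

\subsection{Proof of Theorem \ref{theo:Hirz}}

The fundamental groups below were determined by Gromov \cite{Gro85} and Abreu--McDuff \cite{AM00}. The Seidel elements of their generators are given in \cite[\S3]{AL17}. For each $h\neq1$, we check that $1=[M]$ is absent from the leading coefficient of $\Se(h)$ or of $\Se(h^{-1})$.

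\paragraph{Even Hirzebruch surfaces.}
Give the factors of $S^2\times S^2$ the areas $\mu\geq1$ and $1$, and let $u,v$ be their classes. In $\QH$,
\[ u^2=t^{-1},\qquad v^2=t^{-\mu},\qquad uv=\pt. \]
The fundamental group is generated by two classes of order two and, if $\mu>1$, one class of infinite order. Up to powers of $t$, their Seidel elements are $u$, $v$ and $u+v$. After possibly inverting $h$, we must therefore examine $u^av^b(u+v)^\ell$, where $a,b\in\{0,1\}$ and $\ell\geq0$ are not all zero.

Its expansion into monomials has positive coefficients, so nothing cancels (as in \cite{AL17}). The monomial $u^iv^k$ is $t^{-\lfloor i/2\rfloor-\mu\lfloor k/2\rfloor}$ times one of $1,u,v,\pt$, and we get $1$ only when $i$ and $k$ are both even. If such a monomial occurs, then $\ell\geq1$, so $u^{i+1}v^{k-1}$ or $u^{i-1}v^{k+1}$ occurs as well. The valuation of the latter is larger, by $\mu$ or by $1$ respectively. Hence $1$ is absent from the leading coefficient.

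\paragraph{Odd Hirzebruch surfaces.}
On the blow-up of $\CP^2$, let the exceptional class $E$ have area $\mu>0$ and the fiber class $u$ have area $1$. Put $L=E+u$. The quantum products
\[ u*u=t^{-\mu}E,\qquad u*L=\pt,\qquad u*\pt=t^{-\mu-1} \]
are standard; see \cite[\S5]{McD02} or \cite[\S3.3]{Ost06}, up to normalization. The fundamental group is infinite cyclic, and a generator has Seidel element $u^{-1}$ up to a power of $t$. So we must examine $u^{-p}$ for $p\geq1$.

As in \cite[Lemma 5.1]{McD02} and \cite[\S7.2]{Ost06}, we follow the effect of multiplication by $u^{-1}$ on a basis:
\[ 1\mapsto t^{\mu+1}\pt,\qquad \pt\mapsto L,\qquad L\mapsto 1+t^\mu u,\qquad u\mapsto1. \]
Read this as a directed graph on $\{1,\pt,L,u\}$, with five edges weighted by the exponents of $t$. Then $u^{-p}$ is the sum, over all walks of length $p$ starting at $1$, of the endpoint times $t^{\text{total weight}}$. Again nothing cancels.

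A walk which ends at $1$ finishes with $L\to1$ or with $L\to u\to1$. Replace this ending by $L\to u$ or by $L\to1\to\pt$ respectively. The length is unchanged, and the weight increases by $\mu$ or by $1$. So no walk of maximal weight ends at $1$, and $1$ is absent from the leading coefficient of $u^{-p}$. \qed

\begin{remark}\label{rem:F1}
Let $h$ be the generator of infinite order for $S^2\times S^2$ with $\mu>1$. Statement (F1) in the arXiv version of \cite{HJL} asserts, for rational $\mu$, that $\wt\gamma$ vanishes on the even powers of $h$. The computation there overlooks the multiple of $\pt$. Indeed, $(u\pm v)^2=\pm2\,\pt+t^{-1}+t^{-\mu}$ has valuation $0$, so $(u+v)^{-2}=(u-v)^2/(t^{-1}-t^{-\mu})^2$ has valuation $2$. Over $\Q$, this gives $\wt\gamma(h^2)=2$. The theorems of \cite{HJL} are not affected.
\end{remark}

\end{document}
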